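\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\df}{\mathrm{d}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\as}{\alpha_s}
\newcommand{\eps}{\epsilon}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Cas}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zb}{\bar z}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}

\title{Smooth-Cone Isolation Power Corrections to $q_T$ and 0-Jettiness
Subtractions at NNLO and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth-cone isolation with exponent $n$ causes an error in $q_T$ and
0-jettiness slicing that vanishes only as the power $1/n$ of the cutoff. This
is known from a one-emission calculation. We extend it to all orders for
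isolated leptons and photons from color-singlet decays. Starting from standard
leading-power factorization, we show that the error is the convolution of the
leading-power cross section with a universal kernel. The kernel contains the
mean area that a collinear parton cascade excludes for the photon, and its
logarithms are governed by the timelike splitting functions at spin $1+1/n$. At
fixed coupling they lower the exponent for $n>1$, raise it for $n<1$, and leave
it unchanged for $n=1$. For both resolution variables we obtain the complete
NNLO term, with its constant given by an explicit finite integral, and all
logarithms at N$^3$LO. For $q_T$ and $n=1$ we evaluate the constant in closed
form. We also compute two NNLO terms in $q_T$ slicing that have no one-emission
counterpart. One is quadratic and dominates for $n<1/2$ and for a fixed cone.
The other has the exponent $5/(1+2n)$.
\end{abstract}

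%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The $q_T$ and $N$-jettiness methods~\cite{CG07,BFLP,GSTW} replace the cross
section below a resolution cutoff by its leading-power limit. Their numerical
cost is set by how small the cutoff must be for the neglected terms not to
matter. Ebert and Tackmann~\cite{ET} showed at next-to-leading order (NLO) that
experimental cuts enhance these terms. Selection cuts give corrections of order
$q_T/Q$ or $\sqrt{\Tau_0/Q}$. Smooth-cone isolation~\cite{Frixione} with radius
$R$, energy $E_T^\iso$ and exponent $n$ gives corrections of order
$R^2(q_T/E_T^\iso)^{1/n}$ or $R^2(\Tau_0/E_T^\iso)^{1/n}$. They left open
whether multiple emissions worsen this behavior, and which logarithms accompany
it at higher orders.

For selection cuts, the linear terms in $q_T$ are now understood to all orders
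as a recoil effect~\cite{EMST} and are included in slicing
calculations~\cite{BKRW,CCF}. Less is known about isolation. Becher and
Neumann~\cite{BN} confirmed the exponent $1/n$ for one emission. They also
found that direct photons receive a further term from soft quarks, which is
linear for every $n$. The projection-to-Born method~\cite{P2B} has been used to
include cut-induced corrections numerically~\cite{ET,Vita,CNV,Geneva}. Campbell,
Neumann and Vita~\cite{CNV} applied it to isolation at NNLO. It requires
integrating the full real-emission matrix elements below the cutoff, and it does
not reveal the form of the correction. Existing factorization theorems for
isolation~\cite{BBS,BFX} resum leading-power logarithms of $R$ and $E_T^\iso/Q$,
which is a different limit. To our knowledge, the isolation power corrections
have not been factorized, and no complete NNLO coefficient is known. They remain
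an obstacle in resummed predictions~\cite{Neumann} and in slicing at
N$^3$LO~\cite{CEGP}.

In this paper we determine the term found in ref.~\cite{ET} to all orders. The
idea is to ask which photon directions a given set of partons excludes. For
soft partons these directions form small islands, one for each collinear
cluster. The area of an island is an infrared-safe jet observable, and the power
suppression comes entirely from this area. The correction can therefore be
derived with leading-power methods.

The main results are the factorization formula \eqref{eq:master}, the evolution
equation \eqref{eq:rge}, the three-loop logarithms \eqref{eq:wcoeff}, and the
complete NNLO term \eqref{eq:nnlo} with the constant \eqref{eq:kappa}. They give
the leading isolation correction for Drell--Yan leptons and for Higgs decay
products. For direct photons they give the soft-gluon term only. We do not treat
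the soft-quark term.

Section~\ref{sec:review} fixes the notation and states the published results
that we use. Section~\ref{sec:fact} derives the factorization and its
consequences, and section~\ref{sec:nnlo} computes the NNLO ingredients.
Section~\ref{sec:sub} assembles the subtraction terms and treats the additional
terms for $q_T$. Section~\ref{sec:concl} summarizes the results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of subtractions, isolation and factorization}
\label{sec:review}

\subsection{Slicing with smooth-cone isolation}

We consider Drell--Yan or gluon-fusion Higgs production at invariant mass $Q$
and rapidity $Y$, with massless partons. We call the isolated decay products
photons, whether they are photons or leptons. The selection cuts $X$ are
invariant under rotations about the beam. They keep the photons at bounded
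rapidity and their isolation cones apart.

Parton $i$ has transverse momentum $k_i=|\vec k_{Ti}|$ and position
$x_i=(y_i,\phi_i)$. All rapidities are measured relative to $Y$. The resolution
variable $\Tau$ is one of
\begin{equation}
 q_T=\Bigl|\sum_i\vec k_{Ti}\Bigr|\,,\qquad \Tau_0=\sum_i k_i\,e^{-|y_i|}\,.
\end{equation}
We denote its cutoff by $\Tau_c$, or by $q_c$ when $\Tau=q_T$.

Let $e(x,d)$ be the sum of the $k_i$ with $|x_i-x|\le d$. A photon at $x$ is
vetoed if
\begin{equation}\label{eq:veto}
 e(x,d)>E\,(d/R)^{2n}\quad\text{for some } d\le R\,,
\end{equation}
where $E\equiv E_T^\iso$ may depend on the photon momentum. We define
\begin{equation}\label{eq:r}
 p=\frac1n\,,\qquad r^2(k)=R^2\Bigl(\frac kE\Bigr)^{p}.
\end{equation}
A single parton with $k<E$ vetoes all photons within the distance $r(k)$. For
the profile $[(1-\cos d)/(1-\cos R)]^n$, the leading terms at small $r$ follow
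by replacing $R^2$ with $2(1-\cos R)$.

Let $\sigma(X,\Tau_c)$ be the cross section with $\Tau<\Tau_c$. The
leading-power subtraction term does not depend on the isolation. Isolation
therefore adds to the slicing error exactly
\begin{equation}\label{eq:def}
 \Delta\sigma_\iso(\Tau_c)=\sigma(X+\iso,\Tau_c)-\sigma(X,\Tau_c)\,,
\end{equation}
which is minus the cross section for vetoed events below the cutoff. We study it
for $\Tau_c\to0$, order by order in the coupling. We use
\begin{equation}
 a=\frac{\as}{2\pi}\,,\qquad \frac{\df a}{\df\ln\mu^2}=-b_0a^2+\dots\,,\qquad
 b_0=\frac{11}{6}C_A-\frac23T_Fn_f\,,
\end{equation}
and write $\Cas=C_F$ for Drell--Yan and $\Cas=C_A$ for Higgs production.

\subsection{Leading-power factorization}
\label{sec:inputs}

Our derivation relies on two standard results.

\paragraph{(A) Timelike collinear factorization.}
Suppose a measurement acts on a narrow cluster of final-state partons through an
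infrared-safe function, and otherwise depends only on the total momentum of the
cluster. At leading power in the angular size, the cross section is the
convolution of a process-independent jet function with the
$\overline{\rm MS}$ one-parton inclusive cross section
$\df\sigma_i$~\cite{DMZ,LMZ}. The latter is the same coefficient that multiplies
a fragmentation function. It obeys
\begin{equation}\label{eq:dglap}
 \frac{\df}{\df\ln\mu^2}\frac{\df\sigma_j}{\df k_T}(k_T)
 =-\sum_i\int_0^1\frac{\df z}{z}\,P_{ji}(z)\,
 \frac{\df\sigma_i}{\df k_T}\Bigl(\frac{k_T}{z}\Bigr),
\end{equation}
where $P_{ji}$ is the timelike kernel for $i\to j$, and $j=q$ includes the sum
over quarks and antiquarks. We write the matrix of moments as
\begin{equation}
 \gamma_{ji}(p)=\int_0^1\df z\,z^pP_{ji}(z)\,,\qquad
 \gamma=a\gamma_0+a^2\gamma_1+\dots\,.
\end{equation}
The two-loop kernels are given in refs.~\cite{CFP,FP}.

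\paragraph{(B) Factorization at small $\Tau$.}
Let a tilde denote the Fourier transform $\vec q_T\to\vec b$ or the Laplace
transform $\Tau_0\to u$. At leading power and fixed Born kinematics
$\Phi_B$, one has~\cite{CSS,STW}
\begin{equation}\label{eq:LP}
 \tilde\sigma^{(0)}=H\,\tilde B_a\,\tilde B_b\,\tilde S[1]\,.
\end{equation}
Here $\tilde S[O]$ is the squared amplitude for radiation from two Wilson lines,
summed over final states with the weight $O$ and with the measurement of $\Tau$.
A further weight $O$ that acts only on soft partons at bounded rapidity replaces
$\tilde S[1]$ by $\tilde S[O]$.

As usual, (B) omits Glauber exchange. This is known to affect beam thrust and
related observables at $\cO(\as^4)$ and beyond~\cite{Gaunt,Zeng,BHNS}. From that
order on, the formulas that use (B) describe the factorizing part of the cross
section, as does the leading-power $\Tau_0$ subtraction term itself.

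%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factorization of the isolation power correction}
\label{sec:fact}

\subsection{General setup}
\label{sec:area}

Take $N$ partons with total $e=\sum_ik_i<E$. Condition \eqref{eq:veto} reads
$d<r(e(x,d))$, and $d\le R$ then holds automatically. The set of vetoed photon
positions is
\begin{equation}\label{eq:V}
 \mathcal V=\bigcup_{I\neq\emptyset}\ \bigcap_{i\in I}
 \bigl\{x:\ |x-x_i|<r(e_I)\bigr\}\,,\qquad e_I=\sum_{i\in I}k_i\,,
\end{equation}
where $I$ runs over subsets of partons. Indeed, if $x$ is vetoed at radius $d$,
we take $I$ to be the partons within that radius. Conversely, a point in the
intersection for $I$ is vetoed at $d=\max_{i\in I}|x-x_i|$.

Let $\cA$ be the area of $\mathcal V$. It plays a role similar to that of a jet
area~\cite{areas}. It is invariant under translations and rotations of a
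cluster, and eq.~\eqref{eq:V} gives three further properties.
\begin{enumerate}
\item[(i)] $\cA$ is infrared safe. It is continuous in the $k_i$ and $x_i$.
Adding a parton of zero momentum or splitting one collinearly does not change
$e(x,d)$.
\item[(ii)] $\cA$ is additive over clusters that are more than $2r(e)$ apart. A
subset $I$ that meets two such clusters gives an empty intersection, and the
sets vetoed by different clusters are disjoint.
\item[(iii)] $\cA=\pi r^2(e)\,\hat\cA$, where $\hat\cA$ depends only on the
fractions $k_i/e$ and the rescaled positions $x_i/r(e)$. This follows from
$r(e_I)=(e_I/e)^{p/2}r(e)$.
\end{enumerate}

The geometry already singles out $n=1$. Each $x\in\mathcal V$ is the center of a
disc of radius $0<d<r(e(x,d))$. By the Vitali covering lemma, any compact subset
of $\mathcal V$ is covered by the threefold enlargements of a disjoint family of
these discs. The family has at most $N$ members, and their momenta $e_j$ add up
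to at most $e$. Since $\sum_je_j^p\le e^p\max(1,N^{1-p})$, we find
\begin{equation}\label{eq:bound}
 \cA\le 9\pi r^2(e)\,\max\bigl(1,N^{1-p}\bigr)\,.
\end{equation}
This is the classical argument for the Hardy--Littlewood maximal inequality. For
$n\le1$, no number of emissions can enhance the one-parton area by more than a
constant. For $n>1$ the growth with $N$ is attained, because $N$ well-separated
equal partons have $\hat\cA=N^{1-p}$.

\subsection{Collinear and soft factorization}

At small $\Tau_c$ the vetoed area is small, so to first approximation we can add
the veto probabilities of the individual photons. We return to simultaneous
vetoes in section~\ref{sec:balanced}.

Consider one photon at $x_\gamma=(y,\phi_\gamma)$. By (ii), its veto is decided
by a cluster of partons with total transverse momentum $k_T$ and angular size
$r(k_T)\ll1$. All other partons enter only through $\Tau$. Both $\vec q_T$ and
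$\Tau_0$ are linear in the momenta within a hemisphere, so they depend only on
the total momentum of the cluster. Together with (i), this shows that (A)
applies.

The production rate of the parent parton varies over angles of order one. We can
therefore evaluate it at $x_\gamma$. The direction of the parent then appears
only in the veto condition. Integrating over it at fixed internal configuration
gives $\cA$, by translation invariance. Spin correlations drop out because $\cA$
is rotation invariant. Hence
\begin{equation}\label{eq:step1}
 \frac{\df\Delta\sigma_\iso}{\df\Phi_B}
 =-\sum_\gamma\sum_{i=q,g}\int\df k_T\,
 \frac{\df\sigma_i(\Tau<\Tau_c)}{\df\Phi_B\,\df k_T\,\df^2x}\bigg|_{x=x_\gamma}
 \pi r^2(k_T)\,A_i\,.
\end{equation}
The jet function $A_i=1+\cO(a)$ is the renormalized mean area,
\begin{equation}\label{eq:Adef}
 A_i^{\rm bare}=\sum_{N\ge1}\int\df\Phi_N^{\rm coll}\,
 |{\rm Sp}_{i\to N}|^2\,\hat\cA\,,
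\end{equation}
where ${\rm Sp}_{i\to N}$ are the timelike splitting amplitudes, including loops.
The amplitudes and the phase space depend on the fractions $z_j$ and on the
momenta $z_jk_T(x_j-x)$ transverse to the parent direction $x$. By (iii), the
only scale in eq.~\eqref{eq:Adef} is thus $k_Tr(k_T)$, and
\begin{equation}
 A_i=A_i(L_\mu,a(\mu))\,,\qquad L_\mu=\ln\frac{\mu^2}{k_T^2\,r^2(k_T)}\,.
\end{equation}

Next we find the values of $k_T$ that dominate eq.~\eqref{eq:step1}. For
$k_T\to0$ the spectrum behaves as $1/k_T$ times logarithms, so the integral
converges for any $p>0$. For $\Tau_0$ the cutoff enforces $k_T<\Tau_ce^{|y|}$.
For $q_T$ a parton with $k_T\gg q_c$ must be balanced by other radiation to
within a disc of area $\pi q_c^2$. The spectrum then falls as $q_c^2/k_T^3$ times
logarithms, and the integral converges for $p<2$. Until
section~\ref{sec:balanced} we therefore take
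\begin{equation}\label{eq:range}
 n>0\ \text{ for }\Tau_0\,,\qquad n>\tfrac12\ \text{ for }q_T\,.
\end{equation}
In this range $k_T\sim\Tau_c$. The parent is soft, and (B) applies with
$O=N_i(k_T,x)$, the number density of partons of type $i$. Dividing by
eq.~\eqref{eq:LP} gives
\begin{equation}
 \frac{\df\tilde\sigma_i}{\df k_T\,\df^2x}
 =\tilde\sigma^{(0)}\,\frac{\tilde S[N_i(k_T,x)]}{\tilde S[1]}\,.
\end{equation}
The numerator and denominator cancel the same renormalization and rapidity scale
dependence of $H\tilde B_a\tilde B_b$. The ratio thus depends on $\mu$ only
through eq.~\eqref{eq:dglap}, and it does not depend on $Q$ or on the parton
distributions. We can average it over $\phi_\gamma$, because the cuts are
rotation invariant and $\tilde\sigma^{(0)}$ does not depend on the direction of
$\vec b$.

We write the ratio in momentum space using the measurement function of one
parton at rapidity $y$,
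\begin{equation}
 M(k)=J_0(bk)\ \text{ for }q_T\,,\qquad
 M(k)=\exp\bigl(-uk\,e^{-|y|}\bigr)\ \text{ for }\Tau_0\,.
\end{equation}
Dimensional analysis gives, with $\zeta=k_T/k$,
\begin{equation}\label{eq:nu}
 \frac{\tilde S[N_i]}{\tilde S[1]}\,\df k_T
 =\frac1\pi\int_0^\infty\frac{\df k}{k}\,M(k)\,
 \nu_i\bigl(\zeta,\mu/k,a(\mu)\bigr)\,\df\zeta\,.
\end{equation}
Terms proportional to $\delta(k)$ can be ignored, since the $k_T$ integral in
eq.~\eqref{eq:step1} has mass dimension $p>0$. For $\Tau_0$ the density $\nu_i$
also depends on $y$. For $q_T$ it does not, by boost invariance. At lowest order
$\nu_i=2\Cas a\,\delta_{ig}\,\delta(1-\zeta)$.

We insert eq.~\eqref{eq:nu} into eq.~\eqref{eq:step1}. The integrand in $k$ is
independent of $\mu$, so we may set $\mu=k$. The result is
\begin{equation}\label{eq:master}
 \boxed{\ \Delta\tilde\sigma_\iso=-\tilde\sigma^{(0)}\sum_\gamma
 \int_0^\infty\frac{\df k}{k}\,M(k)\,r^2(k)\,w(k)\ }
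\end{equation}
with the kernel
\begin{equation}\label{eq:w}
 w(k)=\sum_i\int\df\zeta\,\zeta^p\,\nu_i\bigl(\zeta,1,a(k)\bigr)\,
 A_i\bigl(L-(2+p)\ln\zeta,\,a(k)\bigr)\,,\qquad L=\ln\frac1{r^2(k)}\,.
\end{equation}
In momentum space, eq.~\eqref{eq:master} is a convolution with the leading-power
spectrum. The process enters $w$ only through the color representation of the
Wilson lines. At lowest order $w=\as\Cas/\pi$, which reproduces ref.~\cite{ET}.

Up to logarithms, the corrections to (B) are of relative order $q_c/Q$ or
$\sqrt{\Tau_c/Q}$. Those to the small-angle expansion are of relative order
$r^2$. Terms of relative order $r$ are odd under reflection of the cluster about
$x_\gamma$, while the veto is even, so they vanish. The kink of $\Tau_0$ at
$y=0$ spoils this only in a strip of width $\cO(r)$, which again contributes at
relative order $r^2$. For $q_T$ there are also corrections from $k_T\gg q_c$,
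which we compute at NNLO in section~\ref{sec:balanced}.

\subsection{Evolution and logarithms through N$^3$LO}

Equation~\eqref{eq:step1} does not depend on $\mu$. We differentiate it, use
eq.~\eqref{eq:dglap}, and rescale $k_T\to zk_T$. The weight $r^2$ gives a factor
$z^p$, and the squared scale $k_T^2r^2$ is multiplied by $z^{2+p}$. Therefore
\begin{equation}\label{eq:rge}
 \frac{\df}{\df\ln\mu^2}A_i(L_\mu,a)
 =\sum_j\int_0^1\df z\,z^p\,P_{ji}(z)\,A_j\bigl(L_\mu-(2+p)\ln z,\,a\bigr)\,.
\end{equation}
For energy correlators and small jets the corresponding shift is
$2\ln z$~\cite{DMZ,LMZ}. The extra $p\ln z$ appears here because the resolved
angle depends on the momentum of the parton.

We treat $A=(A_q,A_g)$ as a row vector and define $\one=(1,1)$ and
$\bar\gamma=\one\gamma_0(p)$. Solving eq.~\eqref{eq:rge} iteratively gives
\begin{align}\label{eq:Aexp}
 A={}&\one+a\bigl[\bar\gamma L_\mu+c\bigr]
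 +a^2\Bigl\{\tfrac12\bar\gamma(\gamma_0+b_0)L_\mu^2 \nonumber\\
 &\qquad+\bigl[\one\gamma_1+c(\gamma_0+b_0)-(2+p)\bar\gamma\gamma_0'\bigr]L_\mu
 +\text{const}\Bigr\}+\dots\,,
\end{align}
where $\gamma_0'=\df\gamma_0/\df p$ and $c=(c_q,c_g)$ are the one-loop constants.
We define the soft constants $s_i$ by
\begin{equation}
 \int\df\zeta\,\zeta^p\,\nu_i(\zeta,1,a)=2\Cas a\,
 \bigl[\delta_{ig}+a\,s_i+\dots\bigr]\,.
\end{equation}
With $a=a(k)$, eq.~\eqref{eq:w} becomes
\begin{equation}\label{eq:wexp}
 w=2\Cas a\,\Bigl\{1+a\bigl[\bar\gamma_gL+\kappa\bigr]
 +a^2\bigl[w_2L^2+w_1L+w_0\bigr]+\dots\Bigr\}\,,
\end{equation}
where
\begin{align}\label{eq:wcoeff}
 \kappa&=c_g+s_q+s_g\,,\qquad
 w_2=\tfrac12\bigl[\bar\gamma(\gamma_0+b_0)\bigr]_g\,,\nonumber\\
 w_1&=\bigl[\one\gamma_1+c(\gamma_0+b_0)-(2+p)\bar\gamma\gamma_0'\bigr]_g
 +\bar\gamma_qs_q+\bar\gamma_gs_g\,.
\end{align}
We compute $c_i$ and $s_i$ in section~\ref{sec:nnlo}. Through N$^3$LO, only the
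constant $w_0$ then remains unknown. For the leading logarithms the shift in
eq.~\eqref{eq:rge} can be dropped, and to all orders
\begin{equation}\label{eq:LL}
 w_{\rm LL}=2\Cas\,a(k)\,\Bigl[\one\,
 \Bigl(\frac{a(k\,r(k))}{a(k)}\Bigr)^{\gamma_0(p)/b_0}\Bigr]_g\,.
\end{equation}
For realistic cutoffs the scale $k\,r(k)$ is not perturbative. This does not
affect slicing, which needs only the expansion of eq.~\eqref{eq:LL} in $a(\mu)$.

\subsection{The anomalous exponent}
\label{sec:exponent}

The effect of these logarithms is clearest at fixed coupling. The function
$A=V e^{\lambda L_\mu}$ solves eq.~\eqref{eq:rge} if the row vector $V$ obeys
\begin{equation}\label{eq:eigen}
 V\,\gamma\bigl(p-(2+p)\lambda\bigr)=\lambda V\,.
\end{equation}
The off-diagonal entries of $\gamma_0(p)$ are positive, so its eigenvalues
$\gamma_+>\gamma_-$ are real and distinct. Equation~\eqref{eq:eigen} thus has two
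power-series solutions $\lambda_\pm=a\gamma_\pm+\cO(a^2)$ with independent
vectors $V_\pm$. A perturbative solution of eq.~\eqref{eq:rge} is fixed by its
value at $L_\mu=0$, so $A$ is a combination of these two. By
eq.~\eqref{eq:w}, $r^2w$ is a combination of the powers $r^{2-2\lambda_\pm}$. The
coefficient of the dominant one is nonzero, since the left and right
eigenvectors for $\gamma_+$ have positive entries. Relative to the leading-power
cross section, the exponent $1/n$ is therefore replaced by
\begin{equation}\label{eq:pstar}
 p_*=\frac{1-\lambda_+}{n}=\frac1n\bigl[1-a\gamma_+(1/n)+\cO(a^2)\bigr]\,.
\end{equation}

By the Perron--Frobenius theorem, $\gamma_+$ lies between the column sums
$\bar\gamma_q$ and $\bar\gamma_g$. Equation~\eqref{eq:c} below shows that both
have the sign of $z^p+(1-z)^p-1$, which is the sign of $n-1$. Multiple emissions
thus slow the convergence for $n>1$ and speed it up for $n<1$. This agrees with
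the bound \eqref{eq:bound}.

For $n=1$, momentum conservation gives $\one\gamma(1)=0$ to all orders, so
$\lambda_+=0$ and $p_*=1$ exactly. The vector $\one$ solves eq.~\eqref{eq:rge}
also with a running coupling. The first logarithm of $r$ then appears only at
N$^3$LO:
\begin{equation}\label{eq:w1n1}
 n=1:\qquad \bar\gamma_g=w_2=0\,,\qquad
 w_1=b_0c_g+\tfrac23T_Fn_f\,(c_q-c_g)\,.
\end{equation}

The argument of $\gamma$ in eq.~\eqref{eq:eigen} equals $p_*-2\lambda_+$. If one
uses the reciprocity relation
$\gamma_S(\omega)=\gamma_T(\omega-2\gamma_S(\omega))$ between the leading
spacelike and timelike eigenvalues~\cite{DMS,BK}, eq.~\eqref{eq:pstar} takes the
compact form $np_*+\gamma_S(p_*)=1$. Nothing below depends on this relation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The kernel at NNLO}
\label{sec:nnlo}

\subsection{The mean area at one loop}

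Take two partons with fractions $z$ and $\zb=1-z$ at the distance
$\theta\,r(k_T)$. The set \eqref{eq:V} is the union of their two discs and the
lens in which two discs of radius $r(k_T)$ overlap. The intersection of the two
small discs lies inside the lens. Inclusion--exclusion gives
\begin{equation}
 \hat\cA=z^p+\zb^p+O_1(\theta)-O_{z^p}(\theta)-O_{\zb^p}(\theta)\,.
\end{equation}
Here $\pi O_\alpha(\theta)$ is the overlap of the unit disc with a disc of area
$\pi\alpha$ whose center is at distance $\theta$. For $\delta\to0$,
\begin{equation}
 \int_{\delta^2}^\infty\frac{\df\theta^2}{\theta^2}\,O_\alpha
 =\int_{x_1^2<\alpha}\!\frac{\df^2x_1}{\pi}\int_{x_2^2<1}\!\frac{\df^2x_2}{\pi}\,
 \frac{\Theta(|x_1-x_2|-\delta)}{|x_1-x_2|^2}
 =\int_0^\alpha\df x_1^2\,\ln\frac{1-x_1^2}{\delta^2}+o(1)\,.
\end{equation}
The last step uses that $x_1$ divides every chord of the unit circle through it
into two pieces whose lengths have the product $1-x_1^2$. With
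$\Omega_0(z)=z^p+\zb^p-1$, it follows that
\begin{align}\label{eq:U}
 U(z)&\equiv\int_0^\infty\frac{\df\theta^2}{\theta^2}
 \bigl[\hat\cA-1-\Omega_0\,\Theta(\theta-1)\bigr]\nonumber\\
 &=\Omega_0+(1-z^p)\ln(1-z^p)+(1-\zb^p)\ln(1-\zb^p)\,.
\end{align}

In $4-2\eps$ dimensions the real splitting functions are
$\hat P_i+\eps\hat P_i^\eps+\cO(\eps^2)$. Including symmetry factors,
\begin{align}
 \hat P_q&=C_F\frac{1+z^2}{\zb}\,, & \hat P_q^\eps&=-C_F\zb\,,\nonumber\\
 \hat P_g&=C_A\frac{(1-z\zb)^2}{z\zb}+T_Fn_f(1-2z\zb)\,, &
 \hat P_g^\eps&=-2T_Fn_f\,z\zb\,.
\end{align}
The virtual correction and the real correction with unit weight are both
scaleless. Equation~\eqref{eq:Adef} therefore gives
\begin{equation}
 A_i^{\rm bare}=1+\frac{a\,e^{\eps\gamma_E}}{\Gamma(1-\eps)}\int_0^1\df z\,
 \bigl(\hat P_i+\eps\hat P_i^\eps\bigr)\int_0^\infty\frac{\df\theta^2}{\theta^2}
 \Bigl(\frac{e^{L_\mu}}{z^2\zb^2\theta^2}\Bigr)^{\eps}\bigl(\hat\cA-1\bigr)\,.
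\end{equation}
The only pole comes from $\theta\to\infty$ and equals $a\bar\gamma_i/\eps$. The
$\eps$ dependence of the one-parton area also multiplies the counterterm, so it
leaves no finite remainder. We find the logarithm predicted by
eq.~\eqref{eq:Aexp}, with
\begin{equation}\label{eq:c}
 \bar\gamma_i=\int_0^1\df z\,\hat P_i\,\Omega_0\,,\qquad
 c_i=\int_0^1\df z\,\Bigl\{\hat P_i\bigl[U-2\Omega_0\ln(z\zb)\bigr]
 +\hat P_i^\eps\,\Omega_0\Bigr\}\,.
\end{equation}
For $n=1$ we have $\Omega_0=0$ and $U=z\ln z+\zb\ln\zb$, which gives
\begin{equation}\label{eq:cn1}
 c_q=C_F\Bigl(\frac34-\frac{\pi^2}{3}\Bigr),\qquad
 c_g=C_A\Bigl(\frac{65}{72}-\frac{\pi^2}{3}\Bigr)-\frac{11}{36}T_Fn_f\,.
\end{equation}
These coincide for $C_F=C_A=2T_Fn_f$, as supersymmetry requires.

\subsection{The soft moments at two loops}

Independent emissions cancel in the ratio \eqref{eq:nu}. What remains is the
one-loop correction to single emission and the correlated emission of a pair. We
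parametrize the pair by
\begin{equation}
 t=\ln\frac{k_1}{k_2}\,,\quad \eta=y_2-y_1\,,\quad \phi=\phi_2-\phi_1\,,\qquad
 \rho=\cosh t\,,\quad v=\cosh\eta\,,\quad \xi=-\cos\phi\,.
\end{equation}
Its squared mass is $2k_1k_2(v+\xi)$, its squared transverse mass is
$2k_1k_2(v+\rho)$, and its squared transverse momentum is
$q^2=2k_1k_2(\rho-\xi)$. In these variables the double-soft matrix elements of
ref.~\cite{CG99} give the pair density
\begin{equation}\label{eq:pair}
 \df N_2=\frac{2\Cas a}{\pi}\,\frac{\df k_1}{k_1}\,\df^2x_1\times
 \frac{a}{8\pi}\,F\,\df t\,\df\eta\,\df\phi\,.
\end{equation}
In four dimensions, and including the symmetry factor for gluons,
\begin{gather}
 F=C_A\,(2B_3-4B_1+B_2)+F_q\,,\qquad F_q=2T_Fn_f\,(B_1-B_2)\,,\nonumber\\
 B_1=\frac{1}{(v+\xi)(v+\rho)}\,,\qquad B_2=(v^2-1)B_1^2\,,\qquad
 B_3=\bigl[1-\xi(v+2\rho)\bigr]B_1\,.\label{eq:F}
\end{gather}
At small separation the angular average of $F$ tends to
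$8z\zb\hat P_g/(\eta^2+\phi^2)$, with $z=k_1/(k_1+k_2)$ and
$\df t=\df z/(z\zb)$. This confirms the normalization.

We separate an inclusive and a non-inclusive part, as in the calculation of the
Milan factor~\cite{Milan}. In the inclusive part the pair counts as one massless
parton with the transverse momentum and rapidity of the pair. Its sum with the
virtual correction is the soft-gluon coupling at fixed transverse momentum. This
equals the lowest-order density times $1+aK$ at $\mu=q$~\cite{BEM,CdFG}, where
\begin{equation}
 K=C_A\Bigl(\frac{67}{18}-\frac{\pi^2}{6}\Bigr)-\frac{10}{9}T_Fn_f\,.
\end{equation}

The non-inclusive part is eq.~\eqref{eq:pair} with the weight
$\Omega=\zeta_1^p+\zeta_2^p-1$, where $\zeta_i$ is the value of $\zeta$ when
parton $i$ points at the photon. For $q_T$ we have $\zeta_i=k_i/q$. For $\Tau_0$
we have $\zeta_1=1/(1+e^{-t-\Delta})$ with $\Delta=|y+\eta|-|y|$, and $\zeta_2$
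follows from $(t,\eta)\to(-t,-\eta)$. Since $F$ is even in $\eta$, we can use
\begin{equation}\label{eq:Omega}
 \Omega_{q_T}=\frac{2\cosh(pt/2)}{[2(\rho-\xi)]^{p/2}}-1\,,\qquad
 \Omega_{\Tau_0}=\bigl(1+e^{-t-\Delta}\bigr)^{-p}
 +\bigl(1+e^{t-\Delta}\bigr)^{-p}-1\,.
\end{equation}

Both weights vanish exponentially as $|t|\to\infty$, and $F$ vanishes
exponentially as $|\eta|\to\infty$. The singularity of $\Omega_{q_T}$ at $t=0$,
$\phi=\pi$ is integrable for $p<2$. The only divergence is the collinear one,
where both weights reduce to $\Omega_0(z)$. At $\mu=k$, the region
$\eta^2+\phi^2<\delta^2$ contributes
$-\eps^{-1}\int\df z\,\Omega_0(\hat P_g+\eps\hat P_g^\eps)(z\zb\delta)^{-2\eps}$.
Mass factorization removes the pole and leaves
\begin{equation}\label{eq:s}
 s_q+s_g=K+\lim_{\delta\to0}\biggl\{\int_{\eta^2+\phi^2>\delta^2}
 \!\frac{\df t\,\df\eta\,\df\phi}{8\pi}\,F\,\Omega
 +\int_0^1\df z\,\Omega_0\bigl[2\hat P_g\ln(z\zb\delta)-\hat P_g^\eps\bigr]
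 \biggr\}.
\end{equation}
Quarks arise only from the real pair. Thus $s_q$ is given by the same limit,
without $K$, after keeping only the $n_f$ terms and replacing $\Omega$ and
$\Omega_0$ by $\Omega+1$ and $\Omega_0+1$. Equations \eqref{eq:c} and
\eqref{eq:s} determine $\kappa$ and $w_1$ for both resolution variables and for
every $n$ in the range \eqref{eq:range}.

There are three useful checks.

First, the NNLO kernel can be found in four dimensions without using (A).
Integrating eq.~\eqref{eq:pair} over the common position of the pair gives its
vetoed area. We split the integral over the separation at $r\ll\delta\ll1$. The
outer region gives the first integral in eq.~\eqref{eq:s}. By eq.~\eqref{eq:U},
the inner region gives $\int\df z\,\hat P_g[\Omega_0\ln(\delta^2/r^2)+U]$.
Adding $K$, we recover $\bar\gamma_gL+\kappa$. Two independent emissions both
lie near the photon only at order $r^4$.

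Second, the limit in eq.~\eqref{eq:s} with unit weight and $F\to F_q$ must give
the $n_f$ part of $K$. The integral over $F_q$ becomes
$T_Fn_f\int\df z\,(1-2z\zb)\ln[1/(z\zb\delta^2)]$. The total is
$T_Fn_f(-13/9+1/3)=-10T_Fn_f/9$, as required.

Third, for $n_f=0$ and $p\to0$ we have $\gamma_0\simeq2C_A/p$,
$\gamma_1\simeq-8C_A^2/p^3$ and $c_g\simeq-s_g\simeq4C_A/p^2$. The four
$1/p^3$ terms in $w_1$ cancel. This is expected, because each of the two
additional gluons can supply only one soft pole in $p$.

\subsection{Closed form for $q_T$ and $n=1$}

For $p=1$ we have $\Omega_0=0$, so we can set $\delta=0$ in eq.~\eqref{eq:s}. We
define $I_m=\int\df t\,\df\eta\,\df\phi\,B_m\Omega_{q_T}/(8\pi)$. Let
$g(\xi)=\int\df\eta/(v+\xi)$, so that $g(\cos\psi)=2\psi/\sin\psi$ and
$g(\cosh t)=2t/\sinh t$. Partial fractions and $(1-\xi^2)g'=\xi g-2$ give
\begin{align}\label{eq:etaint}
 \int\df\eta\,B_1&=\frac{g(\xi)-g(\rho)}{\rho-\xi}\,,\qquad
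 \int\df\eta\,B_3=-\xi g(\xi)+(1-\rho\xi)\int\df\eta\,B_1\,,\nonumber\\
 \int\df\eta\,B_2&=2\,\frac{(1-\xi^2)g(\xi)+(\rho^2-1)g(\rho)}{(\rho-\xi)^3}
 -\frac{4+\xi g(\xi)+\rho g(\rho)}{(\rho-\xi)^2}\,.
\end{align}

We now use the elliptic coordinates $k_1+k_2=q\cosh\beta$ and
$k_1-k_2=q\cos\alpha$, with $\beta>0$ and $0\le\alpha<2\pi$. We abbreviate
$\ch=\cosh\beta$, $\sh=\sinh\beta$ and $D=\sh^2+\sin^2\alpha$. Then
\begin{gather}
 \Omega_{q_T}=\ch-1\,,\quad \df t\,\df\phi=\frac{4\,\df\beta\,\df\alpha}{D}\,,\quad
 \xi=\frac{\sh^2-\sin^2\alpha}{D}\,,\quad \rho=\xi+\frac2D\,,\nonumber\\
 g(\xi)=\frac{2D\,T_1}{\sh\sin\alpha}\,,\qquad
 g(\rho)=\frac{2D\,T_2}{\ch\cos\alpha}\,,
\end{gather}
where
\begin{equation}
 T_1=\arctan\frac{\sin\alpha}{\sh}
 =2\sum_{j\ \rm odd}\frac{e^{-j\beta}}{j}\sin j\alpha\,,\qquad
 T_2=\operatorname{artanh}\frac{\cos\alpha}{\ch}
 =2\sum_{j\ \rm odd}\frac{e^{-j\beta}}{j}\cos j\alpha\,.
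\end{equation}
These series, together with $\partial_\beta T_1=-\ch\sin\alpha/D$ and
$\partial_\beta T_2=-\sh\cos\alpha/D$, give all the averages over $\alpha$ that
we need:
\begin{align}
 \langle T_1/\sin\alpha\rangle&=l_1\,, &
 \langle T_2/\cos\alpha\rangle&=l_2\,,\nonumber\\
 \langle T_1\sin\alpha\rangle&=e^{-\beta}\,, &
 \langle T_2\cos\alpha\rangle&=e^{-\beta}\,,\nonumber\\
 \langle T_1\sin^3\alpha\rangle&=\tfrac34e^{-\beta}-\tfrac1{12}e^{-3\beta}\,, &
 \langle T_2\cos^3\alpha\rangle&=\tfrac34e^{-\beta}+\tfrac1{12}e^{-3\beta}\,,
 \nonumber\\
 \langle T_1\sin\alpha/D\rangle&=l_3/\ch\,, &
 \langle T_2\cos\alpha/D\rangle&=l_3/\sh\,.
\end{align}
Here $l_1=\ln\coth(\beta/2)$, $l_2=\arcsin(1/\ch)$ and $l_3=\ln\coth\beta$.
Inserting them into eq.~\eqref{eq:etaint}, we obtain
$I_m=\int_0^\infty\df\beta\,(\ch-1)f_m$, where
$f_m=\langle D^{-1}\int\df\eta\,B_m\rangle$ and
\begin{equation}
 f_1=\sh\,l_1-\ch\,l_2+\frac1{\sh\ch}\,,\quad
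 f_2=\sh\ch+\frac1{3\sh\ch}-\frac{\sh^3l_1+\ch^3l_2}{2}\,,\quad
 f_3=\frac{8\ch\,l_3}{\sh}-\frac{4l_1}{\sh}-\frac{2l_2}{\ch}\,.
\end{equation}
As a check, for $\beta\to\infty$ the products $\ch^2f_m$ tend to the integrals
for a back-to-back pair,
\begin{equation}\label{eq:b2b}
 \int\df\eta\,(B_1,B_2,B_3)\Big|_{\rho=\xi=1}
 =\Bigl(\frac23,\ \frac2{15},\ -2\Bigr)\,.
\end{equation}

For $I_1$ and $I_2$ we integrate by parts, using $l_1'=-1/\sh$ and
$l_2'=-1/\ch$. The only non-elementary integral left is
$\int_0^\infty\df\beta\,\beta/\ch=2G$, where $G$ is Catalan's constant. The three
terms of $f_3$ contribute $8\ln2-4\ln^22$, $-\pi^2/3$ and $\pi^2/4-4G$ to $I_3$.
For the first two we substitute $1/\ch$ and $2/(\ch+1)$, respectively. The
results are
\begin{equation}
 I_1=2\ln2-G\,,\quad I_2=\frac23\ln2-\frac38G-\frac1{48}\,,\quad
 I_3=8\ln2-4\ln^22-4G-\frac{\pi^2}{12}\,.
\end{equation}
Finally, $\kappa=c_g+K+C_A(2I_3-4I_1+I_2)+2T_Fn_f(I_1-I_2)$ gives
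\begin{align}\label{eq:kappa}
 \kappa\big|_{q_T,\,n=1}
 ={}&C_A\Bigl(\frac{221}{48}-\frac{2\pi^2}{3}+\frac{26}{3}\ln2-8\ln^22
 -\frac{35}{8}G\Bigr)
 +T_Fn_f\Bigl(-\frac{11}{8}+\frac83\ln2-\frac54G\Bigr)\nonumber\\
 \approx{}&-3.819\,C_A-0.672\,T_Fn_f\,.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subtractions including the isolation power corrections}
\label{sec:sub}

\subsection{The leading term}

At each order, $\tilde\sigma^{(0)}$ is a polynomial in
$\tilde L=\ln(b^2Q^2e^{2\gamma_E}/4)$ for $q_T$, or in
$\tilde L=\ln(uQe^{\gamma_E})$ for $\Tau_0$. We write
\begin{equation}
 \tilde\sigma^{(0)}=\frac{\df\sigma^\LO}{\df\Phi_B}
 \bigl[1+a(\mu)\bigl(h_2\tilde L^2+h_1\tilde L+h_0\bigr)+\dots\bigr]\,,
\end{equation}
with $h_2=-\Cas$ for $q_T$ and $h_2=-2\Cas$ for $\Tau_0$. The coefficients $h_1$
and $h_0$ are those of the usual NLO subtraction term. They include the
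convolutions with parton distributions in all channels.

To return to momentum space we use
\begin{equation}
 \int_0^\infty\frac{\df k}{k}k^pJ_0(bk)
 =\frac{2^{p-1}\Gamma(p/2)}{b^p\,\Gamma(1-p/2)}\,,\qquad
 \int_0^\infty\frac{\df k}{k}k^pe^{-uk}=\frac{\Gamma(p)}{u^p}\,.
\end{equation}
The same two identities invert any power of $b$ or $u$. Let $k_c=q_c$ or
$k_c=\Tau_ce^{|y|}$. The cumulant that corresponds to
$e^{-\omega\tilde L}\int\df k\,k^{p-1}M(k)$ is then $k_c^pZ(\omega)/p$, with
\begin{equation}\label{eq:Z}
 Z_{q_T}=\Bigl(\frac{q_c}{Qe^{\gamma_E}}\Bigr)^{2\omega}
 \frac{\Gamma(1+\frac p2)\,\Gamma(1-\frac p2-\omega)}
      {\Gamma(1-\frac p2)\,\Gamma(1+\frac p2+\omega)}\,,\qquad
 Z_{\Tau_0}=\Bigl(\frac{\Tau_c}{Qe^{\gamma_E}}\Bigr)^{\omega}
 \frac{\Gamma(1+p)}{\Gamma(1+p+\omega)}\,.
\end{equation}
Powers of $\tilde L$ and $\ln k$ follow by differentiating with respect to
$\omega$ and $p$. This converts eq.~\eqref{eq:master} into a subtraction term at
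any order. At order $\as^m$ the highest term is
$\Tau_c^{1/n}\ln^{2m-2}\Tau_c$. With eq.~\eqref{eq:wcoeff} and the two-loop
$\tilde\sigma^{(0)}$, all four logarithms at N$^3$LO are fixed.

Let $a=a(\mu)$ and $r_c=r(k_c)$, and let $\df\sigma^\LO(X)$ be the Born cross
section with the selection cuts. Through NNLO we obtain
\begin{equation}\label{eq:nnlo}
\boxed{\begin{aligned}
 \Delta\sigma_\iso=-\int\df\sigma^\LO(X)\sum_\gamma 2n\Cas a\,r_c^2\,
 \Bigl\{1&+a\bigl[h_2(\Lambda^2+\Lambda_2)+h_1\Lambda+h_0\bigr]\\
 &+a\Bigl[b_0\Bigl(\ln\frac{\mu^2}{k_c^2}+2n\Bigr)
 +\bar\gamma_g\Bigl(\ln\frac1{r_c^2}+1\Bigr)+\kappa\Bigr]\Bigr\}
\end{aligned}}
\end{equation}
Here $\Lambda=-\partial_\omega\ln Z$ and $\Lambda_2=\partial_\omega^2\ln Z$ at
$\omega=0$. For $n=1$ they are
\begin{align}
 q_T:&\quad \Lambda=\ln\frac{Q^2}{16q_c^2}+2\,,\quad \Lambda_2=4\,,&
 \Tau_0:&\quad \Lambda=\ln\frac{Q}{\Tau_c}+1\,,\quad \Lambda_2=1-\frac{\pi^2}6\,.
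\end{align}
Adding eq.~\eqref{eq:nnlo} to the subtraction term removes the entire
$\Tau_c^{1/n}$ isolation error through NNLO. It needs only an integral over the
Born phase space.

\subsection{Balanced emissions in $q_T$ subtractions}
\label{sec:balanced}

From NNLO on, two partons with $k_1\simeq k_2\equiv k\gg q_c$ can balance each
other. For $k\ll Q$ their density is still given by (B). We assume
$q_c\ll RE$, $E\ll Q$ and $R\ll1$, and use the power-law profile
\eqref{eq:veto}.

\paragraph{One vetoed photon.}
Let a parton with momentum $k$ point at a photon. The second parton must lie in
a disc of area $\pi q_c^2$ in transverse momentum. If it is emitted
independently, its density in $\df^2k$ is the NLO spectrum
$a[2\Cas\ln(Q^2/k^2)-h_1]/(\pi k^2)$. For a correlated pair the disc has area
$\pi q_c^2/k^2$ in the $(t,\phi)$ plane, and either parton can point at the
photon. Equation~\eqref{eq:pair} then gives $a(q_c^2/4k^2)\int\df\eta\,F$.
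Using eq.~\eqref{eq:b2b}, the one-parton density is multiplied in total by
$a\,\mathcal B(k)\,q_c^2/k^2$, where
\begin{equation}
 \mathcal B(k)=2\Cas\ln\frac{Q^2}{k^2}-h_1-\frac{49}{30}C_A+\frac4{15}T_Fn_f\,.
\end{equation}

The parton vetoes the area $\pi R^2\min[1,(k/E)^p]$. For $n<1/2$ we integrate
this against $\df k\,\mathcal B(k)/k^3$, and the integral is dominated by
$k\sim E$. For $n>1/2$, eq.~\eqref{eq:nnlo} already contains the area
$\pi R^2(k/E)^p$ for all $k$, so we integrate the difference over $k>E$. Both
cases give
\begin{equation}\label{eq:bal}
 \Delta\sigma_\iso^{\rm bal}=-\int\df\sigma^\LO(X)\sum_\gamma\Cas a^2R^2\,
 \frac{q_c^2}{E^2}\biggl[\frac{\mathcal B(E)}{1-2n}
 -2\Cas\,\frac{1-4n}{(1-2n)^2}\biggr],
\end{equation}
up to relative corrections of order $R$ and $E/Q$.

For $n<1/2$ this is the leading isolation error, so the NLO exponent $1/n$ does
not survive at NNLO. The case $n=0$ is a fixed cone. Its NLO error vanishes for
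$q_c<E$, and eq.~\eqref{eq:bal} gives the higher-order correction anticipated in
ref.~\cite{ET}. At $n=1/2$ the poles of eq.~\eqref{eq:bal} cancel those of
$\Lambda$, $\Lambda_2$ and $\kappa$ in eq.~\eqref{eq:nnlo}. This checks both
formulas.

\paragraph{Two vetoed photons.}
Events in which two photons are vetoed have been subtracted twice and must be
added back. From $k\sim q_c$ they contribute at order $r_c^4$. In a two-body
decay, however, the photons are back to back in azimuth, and so are two balanced
partons. This enhances the region $k\gg q_c$.

Let $x_{1,2}$ now denote the positions of the partons relative to the two
photons. Their density is
\begin{equation}
 a^2\Bigl(4\Cas^2+\frac{\Cas}{2}F_{\gamma\gamma}\Bigr)
 \frac{\df k}{k}\,\df t\,\frac{\df^2x_1\,\df^2x_2}{\pi^2}\,,
\end{equation}
where $F_{\gamma\gamma}$ is $F$ at $\rho=\xi=1$ and at the rapidity difference
of the photons. The constraints are $|x_i|<r(k)$ and
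$t^2+(\phi_1-\phi_2)^2<q_c^2/k^2$. Rescaling $t$ and $x_i$ by $r=r(k)$ gives a
factor $r^5$. The last constraint becomes
$r^{1+2n}[t^2+(\phi_1-\phi_2)^2]^{1/2}<R^{2n}q_c/E$. We integrate over $r$ using
$\df k/k=2n\,\df r/r$ and find
\begin{equation}\label{eq:double}
 \Delta\sigma_\iso^{\gamma\gamma}=\int\df\sigma^\LO(X)\,a^2
 \Bigl(4\Cas^2+\frac{\Cas}{2}F_{\gamma\gamma}\Bigr)\frac{2n}{5}\,\mathcal N\,
 \Bigl(\frac{R^{2n}q_c}{E}\Bigr)^{p_2},\qquad p_2=\frac5{1+2n}\,,
\end{equation}
with
\begin{equation}
 \mathcal N=\int_{|x_i|<1}\frac{\df^2x_1\,\df^2x_2}{\pi^2}
 \int_{-\infty}^\infty\df t\,\bigl[t^2+(\phi_1-\phi_2)^2\bigr]^{-p_2/2}\,.
\end{equation}

This integral converges for $1<p_2<2$, that is, for $3/4<n<2$. The dominant
momenta then obey $k\,r(k)\sim q_c$. They satisfy $q_c\ll k\ll E$ and
$r\gg q_c/Q$, which justifies our approximations and the neglect of the photon
recoil. Outside this range an endpoint in $k$ dominates. Up to logarithms, the
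term is then of order $r_c^4$ for $n\ge2$ and $R^3q_c^2/E^2$ for $n\le3/4$.

For $n=1$, the NNLO error of a two-body decay thus starts with the powers $q_c$
and $q_c^{5/3}$. Once eqs.~\eqref{eq:nnlo} and \eqref{eq:double} are included in
the subtraction term, the remaining isolation error is $\cO(q_c^2)$ up to
logarithms. This is the same power as for the cross section without cuts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

The smooth-cone power correction is a leading-power cross section weighted by a
small vetoed area. From this observation and the factorization statements of
section~\ref{sec:inputs}, we have obtained the following results for isolated
decay products of a color singlet.
\begin{itemize}
\item For $\Tau_0$ with any $n$, and for $q_T$ with $n>1/2$, the leading
isolation error factorizes as in eq.~\eqref{eq:master}. At order $\as^m$ it is
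$\Tau_c^{1/n}$ times a polynomial of degree $2m-2$ in $\ln\Tau_c$.
\item In addition to the Sudakov logarithms, it contains logarithms of the veto
radius, which obey eq.~\eqref{eq:rge}. At fixed coupling they lower the exponent
for $n>1$ and raise it for $n<1$. For $n=1$ the exponent is protected by
momentum conservation.
\item The complete NNLO term is eq.~\eqref{eq:nnlo}. Its constant is given by
eqs.~\eqref{eq:c} and \eqref{eq:s}, and in closed form by eq.~\eqref{eq:kappa}
for $q_T$ with $n=1$. All logarithms at N$^3$LO follow from
eq.~\eqref{eq:wcoeff}.
\item For $q_T$ with $n<1/2$ or a fixed cone, the leading error first appears at
NNLO and scales as $R^2q_c^2/E^2$. For two-body decays with $3/4<n<2$, there is
a subleading NNLO term with the exponent $5/(1+2n)$.
\end{itemize}

Our checks are analytic. We have not compared the results with a numerical NNLO
calculation, and we have not computed the three-loop constant $w_0$. Glauber
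contributions are omitted, as in the leading-power formula from which we start.

Equation~\eqref{eq:master} also gives the soft-gluon term for direct photons in
quark--antiquark annihilation. There the linear soft-quark term of
ref.~\cite{BN} must be added. It is parametrically smaller only for $n>1$, and
it can dominate numerically at small $R$ even then~\cite{CNV}. A complete
treatment of diphoton production therefore requires its factorization as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
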